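# Rational vertex operator algebras of class $\mathcal S^6$ and their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a strongly rational vertex operator algebra with $V_1=0$ and $\dim V_2>1$, in which every automorphism-invariant vector of weight at most 6 is a Virasoro descendant of the vacuum. We show that there are exactly six such $V$. The one of largest central charge is the $\mathbb Z_2$-orbifold associated to the Barnes–Wall lattice of rank 32.

## 1 Introduction

The automorphism group of a vertex operator algebra (VOA) $V$ fixes the subalgebra $V_\omega$ generated by the Virasoro element. Following Matsuo [Ma], $V$ is *of class* $\mathcal S^m$ if the group fixes nothing else in weights at most $m$. The lattice VOA $V_{A_1}$ has this property for every $m$ [DG], and the moonshine VOA $V^\natural$ has it for $m=11$. When $V_1\ne0$, class $\mathcal S^4$ leads to Deligne's exceptional series of Lie algebras [MMS], [T]. When $V_1=0$ and $\dim V_2>1$, the corresponding condition is class $\mathcal S^6$, and the classification begun in [Ma] has remained incomplete.

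Matsuo expressed $\dim V_2$ in terms of the central charge $c$, and Höhn [H1] related the problem to conformal designs. Tuite [T] reduced the rational values of $c$ to nine. Five of them had examples, and he left open $c=32$, $164/5$, $236/7$ and $40$. These arguments determine the character of $V$, but not $V$ itself. Examples of the form $V_L^+$ were classified in [HS].

We complete the classification for strongly rational VOAs. The list is
$$L(-\tfrac{22}5,0)^{\otimes2},\quad V_{\sqrt2E_8}^+,\quad V_{BW_{16}}^+,\quad VB^\natural_0,\quad V^\natural,\quad \widetilde V_{BW_{32}}.\tag{1.1}$$
Here $BW_r$ is the Barnes–Wall lattice of rank $r$, $VB_0^\natural$ is the baby monster VOA, and $\widetilde V_L$ is the holomorphic $\mathbb Z_2$-orbifold of $V_L$. Thus exactly one of the four open values occurs, and $c$ determines $V$. Unitarity is not assumed.

Our method comes from Dong and Griess [DG]. To find the automorphism group of the exceptional rank one algebra $V_L^+$, they projected a VOA product onto a space of Virasoro highest weight vectors. They then recognized the resulting commutative nonassociative algebra from the uniqueness of an invariant product. We apply this to an unknown VOA. An identity in the projected algebra, with a formula for traces of involutions, forces $\operatorname{Aut}(V)$ to be almost simple or to have a normal 2-subgroup. In the first case, uniqueness of the invariant product recovers $V$. In the second, the fixed points of an involution form a VOA $V_L^+$, and the extra symmetry determines $L$.

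We use Tuite's computer-assisted list and the classification of finite simple groups. We do not classify VOAs under the weaker hypothesis of [T], which does not involve automorphisms. At $c=24$ that would require the uniqueness conjecture of [FLM].

Section 2 studies the projected algebra. Section 3 states the main theorem and proves it except for one case with $c=32$. Section 4 treats that case and shows that $\widetilde V_{BW_{32}}$ is of class $\mathcal S^7$. Section 5 is an appendix on simple groups having a character of one of four degrees.

## 2 The algebra of primary vectors

*Strongly rational* means simple, self-dual, rational, $C_2$-cofinite and of CFT type. Throughout, $V$ is strongly rational with $V_1=0$ and $\dim V_2>1$. Put $G=\operatorname{Aut}(V)$, and normalize the invariant form by $(\mathbf 1|\mathbf 1)=1$. For $a,b\in V_2$ write $a(k)=a_{k+1}$ and $ab=a(0)b$.

If $c\ne0$, then $V_2=\mathbb C\omega\oplus P$, where $P$ is the space of primary vectors. Let $n=\dim P$. Sums over $u$ run through an orthonormal basis of $P$. For $A\in\operatorname{End}P$ put
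$$\lambda_m^A=\sum_u(Au)(2-m)u\in V_m,\qquad \lambda_m=\lambda_m^{\rm id}.$$
Then $\lambda_0^A=(\operatorname{tr}A)\mathbf 1$ and
$$L(k)\lambda_m^A=(m+k-2)\lambda_{m-k}^A\qquad(k>0).\tag{2.1}$$

**Lemma 2.1** (cf. [TV]). *If $\lambda_m^A=0$ for all $m\le6$, then $A=0$.*

**Proof.** For $x,y\in P$, the function $\sum_u(y|Y(Au,z_1)Y(u,z_2)x)$ is rational and homogeneous of degree $-4$. It has poles of order at most 4 at $z_1=0$ and $z_2=0$, and vanishes to order 3 at $z_1=z_2$. So it equals
$$(z_1-z_2)^3(az_1+bz_2)(z_1z_2)^{-4},\qquad a=(y|Ax).$$
Since $V_1=0$, the coefficients of $z_1^{-3}$ and $z_2^{-3}$ vanish. Hence $a=3b$ and $b=3a$, so $a=0$. $\square$

Assume for the rest of this section that $V$ is of class $\mathcal S^6$. The Casimir element of $V_2$ lies in $\mathbb C\omega$ and pairs with $\omega$ to give $2\dim V_2$, so $c\ne0$.

The form on $V_\omega$ is nondegenerate up to weight 6. Otherwise $c\in\{-22/5,1/2,-68/7\}$, and there is a singular vector $s$ of weight $m\le6$ with $0=(s|\lambda_m)=\operatorname{tr}_P o(s)$. But $o(s)$ is a nonzero scalar on $P$, because 2 is not a highest weight of any of these minimal models.

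If $A$ is traceless and commutes with $G$, then for $m\le6$ the vector $\lambda_m^A$ lies in $V_\omega$. By (2.1) it is also orthogonal to $V_\omega$. Lemma 2.1 therefore gives
$$\operatorname{End}_G(P)=\mathbb C.\tag{2.2}$$

Define
$$R(h)=\frac{2h\,\big(248h^2-31(c+4)h+c^2+7c+4\big)}{c^2-55c+748}.$$

**Theorem 2.2** ([Ma], [T], [TV]). *The VOA $V$ is generated by $V_2$. The character of every irreducible module satisfies a third order differential equation depending only on $c$, whose indicial roots are the numbers $h-c/24$ with $R(h)=0$. The pair $(c,n)$ occurs in the following table.*

| $c$ | $n$ | nonzero roots of $R$ | $\kappa$ | $\beta$ |
|---|---|---|---|---|
| $-44/5$ | $1$ | $-2/5,\ -1/5$ | | |
| $8$ | $155$ | $1/2,\ 1$ | | |
| $16$ | $2295$ | $1,\ 3/2$ | | |
| $47/2$ | $96255=3^3\cdot5\cdot23\cdot31$ | $3/2,\ 31/16$ | $113050/47$ | $153$ |
| $24$ | $196883=47\cdot59\cdot71$ | irrational | $13858/3$ | $282$ |
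| $32$ | $139503=3\cdot7^2\cdot13\cdot73$ | irrational | $2295/2$ | $34$ |
| $164/5$ | $90117$ | $11/5,\ 12/5$ | | |
| $236/7$ | $63365$ | $16/7,\ 17/7$ | | |
| $40$ | $20619=3^2\cdot29\cdot79$ | not real | $6466/185$ | $18/37$ |

This applies because $c$ is rational [DLM]. Its proof uses $\lambda_6\in V_\omega$, a four-point function and Zhu's recursion [Z]. It does not need the complete reducibility under the Virasoro algebra that is a standing assumption in [T]. The last two columns are defined below.

Project the product of $V_2$ to $P$ by setting
$$x*y=xy-\tfrac4c(x|y)\omega,\qquad \mu_x(y)=x*y.$$
By [Ma, Theorem 2.1(2)],
$$\operatorname{tr}(\mu_x\mu_y)=\kappa(x|y),\qquad \kappa=\frac{4n(44-c)}{c(5c+22)}-2-\frac8c.\tag{2.3}$$
Put $\beta=R(3)/2$, and let $\chi$ be the character of $G$ on $P$.

Call $t\in G$ *balanced* if $t^2=1$ and $C_G(t)$ fixes no nonzero vector of $P$. The identity is balanced. Let $P_\pm$ be the eigenspaces of $t$ and put $n_-=\dim P_-$, so that $\chi(t)=n-2n_-$. For balanced $t$, the sum of $u*u$ over an orthonormal basis of $P_+$ or $P_-$ is fixed by $C_G(t)$, and so is zero.

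**Lemma 2.3.** *Let $t$ be balanced and $M$ an ordinary $t$-twisted module. If $w\in M$ and $w'\in M'$ are primary of weight $h$, then*
$$\sum_{k>0}k^2\sum_u\langle w',u(-k)u(k)w\rangle=\Big(R(h)-\frac{n_-(c-16h)}{512c}\Big)\langle w',w\rangle.$$

**Proof.** Take a basis of eigenvectors for $t$. Let $\lambda_{[m]}$ be the analogue of $\lambda_m$ in Zhu's square bracket VOA. Associativity gives
$$\sum_{u,k}\langle w',u(k)u(-k)w\rangle e^{-kz}=\sum_m\langle w',o(\lambda_{[m]})w\rangle z^{m-4},$$
where the left side is summed as a rational function of $e^{z/2}$. We compare coefficients of $z^2$. On the right we get a cubic polynomial in $h$, independent of $t$ and $M$, times $\langle w',w\rangle$.

On the left, reorder the terms with $k>0$ by
$$[u(k),u(-k)]=k\,o(uu)+(k^3-k)/6.$$
The reordered terms contribute the left side of the lemma. Since $t$ is balanced, each $u$ contributes $4hk/c+(k^3-k)/6$ to the sum of commutators. For $u\in P_-$, the index $k$ is half-integral instead of integral. This changes $\sum_{k>0}e^{-kz}$ by
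$$\frac1{1+e^{z/2}}=\frac12-\frac z8+\frac{z^3}{384}-\frac{z^5}{15360}+\cdots.$$
The coefficient of $z^2$ therefore changes by
$$n_-\Big(-\frac1{128}\Big(\frac{4h}c-\frac16\Big)+\frac1{1536}\Big)=\frac{n_-(c-16h)}{512c}.$$

This proves the formula with some cubic $R_0$ in place of $R$. For $t=1$, the graded trace of the same coefficient is the differential equation of Theorem 2.2. Hence $R_0$ is a multiple of $R$. Taking $w,w'\in P$ gives $R_0(2)=4=R(2)$. $\square$

Write $a\otimes b$ for the operator $y\mapsto(b|y)a$, and identify $\Lambda^2P$ with the skew operators. Put $K(A)=\sum_u\mu_uA\mu_u$. Then $K(a\otimes b)=\mu_a\mu_b$.

**Proposition 2.4.** *The operator $E=K+8/c$ on $\Lambda^2P$ satisfies $E^2=\beta E$.*

**Proof.** Let $P_3$ be the space of primary vectors of weight 3, so that $V_3=P_3\perp L(-1)V_2$. Define $\phi:\Lambda^2P\to P_3$ and $\psi:P_3\to\Lambda^2P$ by
$$\phi(a\otimes b-b\otimes a)=a(-1)b-\tfrac12L(-1)(ab),\qquad \psi(w)u=u(1)w.$$
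The commutator formula gives $u(1)a(-1)b=u(ab)-a(ub)+(ua)b$. Thus $u(1)$ sends the displayed value of $\phi$ to $b(au)-a(bu)$. This says that $\psi\phi=-E$.

On the other hand, $\phi\psi(w)$ is the projection of $-\frac12\sum_uu(-1)u(1)w$ to $P_3$. We have $u(k)w=0$ for $k\ge2$. So Lemma 2.3 with $t=1$ gives $\phi\psi=-\beta$. $\square$

**Corollary 2.5.** *Suppose $c\in\{47/2,24,32,40\}$.*

1. *$G$ is finite and acts faithfully and irreducibly on $P$.*
2. *There is no decomposition $P=P'\perp P''$ into nonzero subspaces with $P'*P''=0$.*
3. *For balanced $t$, the number $\beta^{-1}\big(\frac4c(\chi(t)^2-n)-\frac\kappa2\chi(t)\big)$ is an integer.*
4. *The $G$-module $\Lambda^2P$ is reducible.*

**Proof.** (1) If $D$ is a skew derivation of $(P,*)$, then
$$K(D)=\sum_u\mu_{Du}\mu_u=\sum_u[D,\mu_u]\mu_u=\kappa D-K(D).$$
Since $\kappa/2>\beta$, Proposition 2.4 forces $D=0$. So the algebraic group preserving $*$ and the form is finite. Now use Theorem 2.2 and (2.2). (Finiteness is proved much more generally in [Ha].)

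(2) For $a\in P'$ and $b\in P''$ we would have $\mu_a\mu_b=\mu_b\mu_a=0$. Then $8/c$ would be an eigenvalue of $E$, but $\beta>8/c$.

(3) We have $\operatorname{tr}(t\mu_y)=(y|\sum_u u*tu)=0$ for all $y$. Hence the trace of $tK$ on $\Lambda^2P$ is
$$-\tfrac12\sum_u\operatorname{tr}(\mu_{tu}\mu_u)=-\tfrac\kappa2\chi(t).$$
The number in (3) is therefore the trace of $t$ on the image of $E$. This is a form of G. Higman's method for automorphisms of strongly regular graphs.

(4) For $t=1$, the number in (3) lies strictly between $0$ and $\dim\Lambda^2P$. $\square$

## 3 The classification

**Theorem 3.1.** *A strongly rational VOA $V$ with $V_1=0$ and $\dim V_2>1$ is of class $\mathcal S^6$ if and only if it is isomorphic to one of the six VOAs in (1.1).*

The first five are known examples [Ma], [H1], [T], [HS]. The sixth is treated in Proposition 4.2. Assume now that $V$ is of class $\mathcal S^6$.

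Its modules form a modular tensor category [Hu]. The lowest weight $h_M$ of an irreducible module $M$ is a rational root of $R$, by [DLM] and Lemma 2.3. Suppose that $V$ is the only irreducible module with $h_M\le0$. Then the quantum dimensions satisfy $d_M\ge1$ [DJX], and
$$\sum_Md_M^2e^{2\pi ih_M}=e^{2\pi ic/8}\Big(\sum_Md_M^2\Big)^{1/2}.\tag{3.1}$$

**The case $c=-44/5$.** Here $P=\mathbb Cu$, and $u*u=0$ since it is fixed by $G$. Thus $uu=\frac4c\omega$. So $V_2$ is spanned by two commuting conformal vectors of central charge $-22/5$. As $V$ is simple and generated by $V_2$, it is $L(-22/5,0)^{\otimes2}$.

**The cases $c=8,16$.** All twists are $\pm1$. By [WW], the irreducible modules are then simple currents forming an elementary abelian 2-group.

Suppose $M\not\cong V$ has $h_M=0$. Then $V\oplus M$ is a vertex algebra or superalgebra [CKL], and its weight zero part is supercommutative and associative. Choose $a,b\in M_0$ with product $\mathbf 1$. Then $Y(a,z)^2$ is a nonzero constant. Differentiating gives $L(-1)a=0$, which forces $M\cong V$ [Li], a contradiction. Hence all $d_M$ equal 1.

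Let $L_0$ be $\sqrt2E_8$ or $BW_{16}$ according to $c$. By Theorem 2.2, $V$ and $V_{L_0}^+$ have the same character. Its asymptotics show that $V$ also has $2^{10}$ irreducible modules. Choose a nontrivial one, $M$, of twist 1. Its character is a multiple of that of $V_{L_0}^-$, and is equal to it because $d_M=1$. Thus $\dim M_1=c$.

The extension $V\oplus M$ is strongly rational, with effective central charge $c$. Its weight one Lie algebra is abelian, since $[M_1,M_1]\subset V_1=0$. By [DM] it is a lattice VOA $V_L$ with $L$ rootless, and $V\cong V_L^+$. Moreover $L^*/L\cong\mathbb Z_2^8$, and $L^*$ has integral norms.

For $c=8$ this gives $L\cong\sqrt2E_8$. For $c=16$, the lattice $L$ lies in the genus of $BW_{16}$. The dual $L^*$ has no vector of norm 1, because $R(1/2)\neq0$. Every other lattice in the genus has a vector of norm 2 or a dual vector of norm 1 [SV]. So $L\cong BW_{16}$.

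In the remaining cases no positive integer is a root of $R$. A module with $h_M=0$ therefore has character proportional to that of $V$. Then $M_1=0$, so $L(-1)M_0=0$ and $M\cong V$. In particular, **$V$ is holomorphic if $c=24,32,40$**.

For the other three values, let $A$ and $B$ be the sums of $d_M^2$ over the modules belonging to the smaller and the larger nonzero root. Each is 0 or at least 1.

**The cases $c=164/5,\ 236/7$.** Put $\zeta=e^{2\pi i/10}$ and $\zeta=e^{2\pi i/14}$ respectively. Equation (3.1) says that $\sqrt{1+A+B}$ equals
$$\zeta^{-1}+A\zeta+B\zeta^3,\qquad\text{respectively}\qquad \zeta^{-3}+A\zeta+B\zeta^3.$$
In the first case, imaginary parts give $(A,B)=(1,0)$, and real parts then give $1.618\ldots=\sqrt2$. In the second, imaginary parts give $(A,B)=(0,1)$ or $(2.246\ldots,0)$. Real parts then give $0.445\ldots=\sqrt2$ or $2.246\ldots=1.801\ldots$. So neither case occurs. Difficulties with the fusion rules for these characters were noticed in the physics literature; see [DGM].

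**An extension for $c=47/2$.** Here (3.1) gives $A=1$ and $B=2$. Four simple currents cannot have a twist of order 16. So there are three irreducible modules $V,M^1,M^2$, and they form an Ising category. It is the reverse of that of $L(\frac12,0)$, since the twists and dimensions match [DGNO, Appendix B]. By [CKM],
$$W=V\otimes L(\tfrac12,0)\ \oplus\ M^1\otimes L(\tfrac12,\tfrac12)\ \oplus\ M^2\otimes L(\tfrac12,\tfrac1{16})$$
is a holomorphic VOA of central charge 24 with $W_1=0$.

Every $g\in G$ extends to $W$, as follows. It has two extensions to the simple current extension $W^+$ formed by the first two summands. They differ by the automorphism $\sigma$ that negates the second summand. There are two $W^+$-module structures on the third summand, and $\sigma$ interchanges them. So one extension of $g$ stabilizes the given structure, and this one extends to $W$. An involution extends to an element of order 2 or 4.

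From now on $c\in\{47/2,24,32,40\}$. If $V$ is holomorphic, an involution $t$ has a unique irreducible twisted module $V(t)$, and its lowest weight $\rho$ lies in $\frac14\mathbb Z$ [DLM], [EMS].

**Proposition 3.2.** *If $c=47/2$, there is no balanced involution. For a balanced involution in the other cases:*

- *if $c=24$, then $n_-=72192$ or $98304$;*
- *if $c=32$, then $(\rho,n_-,\chi(t))$ is $(1,65536,8431)$, $(\frac32,69632,239)$ or $(\frac74,69888,-273)$;*
- *if $c=40$, then $n_-=10240$.*

**Proof.** Apply Lemma 2.3 to a lowest weight vector. With $\rho=j/4$, the number $n_-$ equals
$$\frac{192j(31j^2-434j+1496)}{6-j},\qquad\frac{256j(31j^2-558j+2504)}{3(8-j)},\qquad\frac{320j(31j^2-682j+3768)}{37(10-j)}$$
for $c=24,32,40$ respectively. No numerator vanishes with its denominator. These expressions are positive integers only for $j\in\{2,3,4,5,7\}$, $j\in\{2,4,6,7,9\}$ and $j=8$ respectively.

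For $c=24$, Corollary 2.5(3) gives $\chi(t)\equiv0,40\pmod{47}$, which leaves $j=2,4$. For $c=32$ it gives $\chi(t)^2\equiv1\pmod{17}$, which leaves $j=4,6,7$.

For $c=47/2$, extend $t$ to $W$ and decompose its twisted module as $\bigoplus_hN_h\otimes L(\frac12,h)$. Its weights lie in one coset of $\frac14\mathbb Z$ in $\frac1{16}\mathbb Z$. The Ising fusion rules show that $N_0$ and $N_{1/16}$ are both nonzero. These $t$-twisted $V$-modules thus have distinct lowest weights, each of the form $j/16$. For each of them, Lemma 2.3 gives
$$n_-=\frac{376\,j(j-24)(j-31)}{47-2j}.$$
This is a positive integer only for $j=16,21,22,23,25,26$. The values $48128$, $47376$, $49632$, $69184$, $18800$, $19552$ are distinct, a contradiction. $\square$

**Proposition 3.3.** *Either $G$ is almost simple, or $c=32$ and $G$ has a nontrivial normal elementary abelian 2-subgroup.*

**Proof.** Suppose $N$ is an abelian minimal normal subgroup. Its characters on $P$ form one $G$-orbit, which has odd length and is closed under inversion. So $N$ is a 2-group. Since $P^N=0$, its involutions are balanced and one has negative trace. Proposition 3.2 gives $c=32$.

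Otherwise the socle is a product $S=T_1\times\cdots\times T_k$ of nonabelian simple groups. Suppose $k>1$. By Clifford's theorem the irreducible $S$-constituents of $P$ are $G$-conjugate. Let $U=U_1\otimes\cdots\otimes U_k$ be one of them, and let $r$ be the number of nontrivial factors $U_i$. Then $r\le5$, since $\dim U$ divides $n$.

If $r=1$, then $P$ is an orthogonal sum of $k$ subspaces whose mutual products vanish, contrary to Corollary 2.5(2). So $r\ge2$. Then $\prod_{j\ne i}T_j$ has no fixed vector, and every involution of $T_i$ is balanced. In particular $c\ne47/2$.

Let $\ell\in\{71,73,79\}$ be the largest prime divisor of $n$. By Proposition 3.2, these involutions satisfy $n_-\ge n/3$ and $\ell\nmid n_-$.

Consider a $G$-orbit of $k'$ factors, of which $r'$ act nontrivially on $U$. Each moves a subspace of dimension $r'n/k'$, so $k'\le3r'\le15$. Also $\ell\nmid|\operatorname{Out}T_i|$, by (5.1) below. Hence $\ell\nmid|G/S|$, and $\ell$ divides the dimension of exactly one $U_i$, say $U_1$.

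If some $T_i$ were not conjugate to $T_1$, then $\ell$ would divide $n_-$ for its involutions. So $G$ is transitive on the factors. Assigning to each constituent its factor of degree divisible by $\ell$ is equivariant. Therefore $k\dim U$ divides $n$, and $k$ is odd.

A simple group of order divisible by $\ell$ has no nontrivial representation of degree less than $(\ell-1)/2$ [FT]. As $3\cdot71\cdot35^2>n$, we get $r=2$. Then $k\le6$, so $k=3$.

Each constituent now determines an ordered pair of factors, the first having degree divisible by $\ell$. These pairs form an orbit of odd length. After renumbering,
$$P=P_{12}\perp P_{23}\perp P_{31}.$$
By the actions of $T_1$ and $T_3$, the product $P_{12}*P_{23}$ lies in $P_{31}$. If it were nonzero, two irreducible $T_2$-modules would be dual, although only one has degree divisible by $\ell$. So it vanishes, as do the other mixed products. This contradicts Corollary 2.5(2). $\square$

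**The almost simple case.** Let $T$ be the socle. The constituents of $P|_T$ are odd in number, conjugate, and closed under duality, so they have real characters. Their degree is $n/j$ with $j$ dividing $|\operatorname{Out}T|$. Thus Theorem 5.1 applies.

Case (b) of that theorem contradicts Corollary 2.5(4). In case (c), the involution $(12)(34)$ is balanced, contrary to Proposition 3.2.

In case (d), $P$ is induced from the quadratic character of the stabilizer of a point of the projective plane over $\mathbb F_{373}$, or of its dual. Let $t=\operatorname{diag}(-1,-1,1)$. Every vector of $\mathbb F_{373}^3$ is multiplied by a nonsquare under some element of the centralizer $GL_2(373)$. So $t$ is balanced. It fixes 375 points, and $-1$ is a square, so $\chi(t)=375$. This contradicts Proposition 3.2.

In particular, **$c=40$ does not occur**.

In case (a), $G$ is the Baby Monster or the Monster. By the character tables [At], $S^2P$ has irreducible constituents of degrees
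$$1,\ 96255,\ 9458750,\ 347643114,\ 4275362520$$
in the first case, and
$$1,\ 196883,\ 842609326,\ 18538750076$$
in the second. So the invariant commutative product on $P$ is unique up to a scalar, and (2.3) recovers the form from the product. Hence $V_2$ is isomorphic, with its form, to the weight two algebra of $VB_0^\natural$ or $V^\natural$.

If $c=24$, put $W=V$. In both cases the Virasoro element of $W$ is now a sum of 48 commuting conformal vectors of central charge $1/2$ [DMZ]. As in [DGL], each generates the simple algebra $L(\frac12,0)$. Indeed, the 48 subalgebras generate their tensor product, because $W$ is simple. A nonsimple factor would make its graded dimension grow faster than that of $W$.

So $W$ is framed. A framed holomorphic VOA with $c=24$ and $W_1=0$ is isomorphic to $V^\natural$ [LY]. If $c=47/2$, then $V$ is the commutant of a copy of $L(\frac12,0)$ in $V^\natural$. All such copies are conjugate [Mi], [H2], so $V\cong VB_0^\natural$.

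Only the second alternative of Proposition 3.3 remains.

## 4 The orbifold $\widetilde V_{BW_{32}}$

**Proposition 4.1.** *If $V$ is of class $\mathcal S^6$, $c=32$, and $G$ has a normal elementary abelian 2-subgroup $N\neq1$, then $V\cong\widetilde V_{BW_{32}}$.*

**Proof.** The involutions of $N$ are balanced. The characters of $N$ in $P$ have a common multiplicity $m$, which divides $n$ and every $n_-$.

*Step 1. Some $t\in N$ has $\rho=1$.* The module category of $V^N$ is that of a twisted quantum double of $N$ [CM], [DNR]. Its cocycle can be taken to be $(-1)^{f(x,y,z)}$, with $f$ trilinear over $\mathbb F_2$ [GMN]. The twisted module $V(t)$ has $\rho\in\frac12\mathbb Z$ exactly when $f(t,t,t)=0$.

By McEliece's theorem [Mc], the number of zeros of a polynomial of degree at most 3 on $\mathbb F_2^k$ is divisible by $2^{\lceil k/3\rceil-1}$.

Suppose no involution has $\rho=1$. If all have trace $-273$, then $\sum_N\chi=0$ gives $|N|=2^9$. But then $f(t,t,t)$ has exactly one zero, a contradiction.

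Otherwise $m$ divides $\gcd(n,69632)=1$, so $\sum_N\chi^2=n|N|$. Summing $(\chi-239)(\chi+273)$ over $N$ gives
$$74256\,|N|=139264\cdot139776,\qquad\text{so}\qquad |N|=2^{18}.$$
Now $\sum_N\chi=0$ shows that $139503$ involutions have trace $239$. The number of zeros is $139504=16\cdot8719$, which is not divisible by 32. This is again a contradiction.

Fix $t$ with $\rho=1$. Its value $n_-=2^{16}$ shows that $m=1$.

*Step 2. The lattice.* Let $s=\eta(2\tau)^{24}/\eta(\tau)^{24}$, and let $Z_t=\operatorname{tr}_V t\,q^{L(0)-4/3}$. By [EMS], $Z_t(-1/\tau)$ is the character of $V(t)$, and $s^{4/3}Z_t$ is a modular function for $\Gamma_0(2)$. Its only pole is a double pole at the cusp 0. The traces of $t$ on $V_0,V_1,V_2$ are $1,0,8432$, so
$$Z_t=s^{-4/3}(1+32s+8192s^2).$$
Since $s(-1/\tau)=2^{-12}s(\tau/2)^{-1}$, we get $\dim V(t)_1=32$.

The orbifold of $V$ by $t$ is holomorphic [EMS]. Its weight one space $\mathfrak h=V(t)_1$ is abelian, because $V_1=0$. By [DM] the orbifold is $V_L$, with $L$ even, unimodular and rootless of rank 32. Thus $V^{\langle t\rangle}=V_L^+$ and $V\cong\widetilde V_L$. The theta series shows that $L$ has $146880$ vectors of norm 4.

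*Step 3. An extraspecial group of isometries.* The group $N$ acts on $V_L^+$ and stabilizes $V_L^-$, the only irreducible module of lowest weight 1. So each element of $N$ lifts to $V_L$ and determines an isometry of $L$ up to sign. These isometries form a group $\mathcal E$ with $\mathcal E/\{\pm1\}$ elementary abelian.

As $m=1$, the subspace $S^2\mathfrak h\subset V_2$ affords 528 distinct characters of $\mathcal E/\{\pm1\}$. Hence $|\mathcal E|\ge2^{11}$, and $\mathcal E$ is irreducible on $L\otimes\mathbb R$. Its centre is cyclic of order 2 or 4. Order 4 would force real dimension at least 64. So $\mathcal E\cong2_+^{1+10}$.

Let $Q\cong2^{1+32}$ be the standard extraspecial subgroup of $\operatorname{Aut}(\widetilde V_L)$ [FLM]. It has $Q/\langle t\rangle\cong L/2L$, and its commutator form is the inner product modulo 2. The groups $N$ and $Q$ normalize each other, so $[N,Q]\le N\cap Q$ is abelian. Therefore
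$$[\mathcal E,L]:=\sum_{g\in\mathcal E}(1-g)L$$
has totally isotropic image in $L/2L$.

Choose $g_0\in\mathcal E$ with $g_0^2=-1$. Then $(1-g_0)L\cong\sqrt2L$ already contains $2L$ with index $2^{16}$. It follows that $[\mathcal E,L]=(1-g_0)L$. This is Griess's commutator density condition [G], and it shows that $[\mathcal E,L]$ has minimum 8.

*Step 4. The minimal vectors.* Let $\alpha\in L$ have norm 4, and let $g\in\mathcal E$. The vectors $(1\pm g)\alpha$ lie in $[\mathcal E,L]$ and have norms $8\pm2(\alpha,g\alpha)$. So $(\alpha,g\alpha)\in\{0,\pm4\}$.

Representatives of $\mathcal E/\{\pm1\}$ form an orthogonal basis of $\operatorname{End}\mathfrak h$. Hence $\sum(\alpha,g\alpha)^2=32\cdot16$ over these representatives. Thus $\alpha$ is a common eigenvector for a maximal totally singular subspace of $\mathcal E/\{\pm1\}$, and its $\mathcal E$-orbit spans $\mathfrak h$.

We recall the standard description of these eigenvectors [BE], [NRS]. The subspaces fall into two families of 2295, and each subspace has 64 real eigenvectors of norm 4. Nonzero inner products between the two families are irrational. The $146880$ vectors of either family span a copy of $BW_{32}$.

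Since $L$ is integral, all its minimal vectors belong to one family, and by their number they exhaust it. So $L$ contains the unimodular lattice $BW_{32}$ and equals it. $\square$

**Proposition 4.2.** *The VOA $V=\widetilde V_{BW_{32}}$ is of class $\mathcal S^7$.*

**Proof.** Shimakura [Sh] showed that $G$ has shape $2^{27}.E_6(2)$. The normal subgroup acts nontrivially on $P$, and its nontrivial characters lie in orbits of length at least $139503$. So $P$ is irreducible.

Put $L=BW_{32}$, so that $O(L)=2_+^{1+10}.\Omega_{10}^+(2)$. Let $C=2^{1+32}.(O(L)/\{\pm1\})$ be the standard subgroup of $G$. The fixed points of $2^{1+32}$ form $V_{2L}^+$, whose exponentials have weight at least 8. Up to weight 7 we therefore have $V^C=M(1)^{O(L)}$, where $M(1)$ is the Heisenberg VOA.

The invariants of $2_+^{1+10}$ in $\mathfrak h^{\otimes6}=(\operatorname{End}\mathfrak h)^{\otimes3}$ have a basis $a\otimes b\otimes ab$, indexed by pairs in $\mathbb F_2^{10}$. By Witt's theorem, $O(L)$ has 15 orbits on these pairs. The group $O(32)$ already has 15 independent invariants. So the two groups have the same tensor invariants in degree 6, and hence in all degrees at most 7 (cf. [NRS]).

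Thus $V^C=X:=M(1)^{O(32)}$ up to weight 7. In weights $0,\dots,7$, classical invariant theory gives
$$\dim X_k=1,0,1,1,3,3,7,8,\qquad \dim (V_\omega)_k=1,0,1,1,2,2,4,4.$$
By unitarity, $X$ is generated in this range, as a Virasoro module, by $\mathbf 1$ and two primary vectors $J_4,J_6$ of weights 4 and 6. It suffices to show that $G$ fixes neither.

On traceless elements of $\operatorname{End}_C(P)$, consider the map
$$A\mapsto\big((J_4|\lambda_4^A),\,(J_6|\lambda_6^A)\big)\in\mathbb C^2.$$
If $A$ is in the kernel, then (2.1) shows that $\lambda_m^A\in X$ is orthogonal to $X$ for $m\le6$. Lemma 2.1 then gives $A=0$. The domain has dimension at least 2, since $P$ has $C$-stable summands of dimensions $527$, $73440$ and $65536$. So the map is onto.

If $G$ fixed $J_m$, then $A\mapsto(J_m|\lambda_m^A)$ would be a nonzero $G$-invariant functional on the traceless endomorphisms of $P$. This contradicts Schur's lemma. $\square$

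Theorem 3.1 now follows from Theorem 5.1.

## 5 Appendix. Simple groups with a character of given degree

**Theorem 5.1.** *Let $n\in\{96255,196883,139503,20619\}$. Let $T$ be a nonabelian finite simple group with a real-valued irreducible character of degree $d=n/j$, where $j$ divides $|\operatorname{Out}T|$. Then $d=n$, and one of the following holds.*

(a) *$T$ is the Baby Monster and $n=96255$, or $T$ is the Monster and $n=196883$.*

(b) *$T=Alt_{n+1}$, with the deleted permutation character.*

(c) *$T=Alt_m$, $n=96255$, and $Alt_{m-4}$ has no nonzero fixed vector.*

(d) *$T=PSL_3(373)$ and $n=139503$.*

**Proof.** We use the lower bounds for character degrees in [LS], and the lists of smallest degrees in [TZ] and [Lu]. Call a group *too large* if its least nontrivial degree exceeds $n$. The bounds imply:
$$\text{if $T$ has a nontrivial degree at most $196883$, all primes dividing $|\operatorname{Out}T|$ are at most $17$.}\tag{5.1}$$
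So the prime divisors of $n$ above 17 divide $d$ and $|T|$.

**Sporadic groups.** The group orders leave only $J_4$, the Baby Monster and the Monster. Their degrees [At] give (a).

**Alternating groups.** Here $j=1$, and $m$ is at least the largest prime divisor of $n$. Take the corresponding partition with first row $m-k$ at least as long as its first column.

If $m\ge71$ and $k\ge4$, the degree for $Sym_m$ is at least $m(m-1)(m-2)(m-7)/24>2n$ [R]. For $n=96255$, the case $k\ge5$ gives (c) by the branching rule. The case $k=4$ gives $31\le m\le41$, and then the hook formula shows that $23\nmid d$.

The case $k=1$ is (b). The case $k=2$ needs $8n+1$ or $8n+9$ to be a square, and none is.

For $k=3$ the degrees are
$$m(m-1)(m-5)/6,\qquad (m-1)(m-2)(m-3)/6,\qquad m(m-2)(m-4)/3.$$
For the four values of $n$ in the order listed, $m$ must lie in $[69,85]$, $[86,107]$, $[77,96]$ or $[1,51]$. The largest prime divisor of $n$ must divide one of $m-5,\dots,m$. This leaves $n=139503$ with $m=77,78$, and neither works.

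**The groups $PSL_2(q)$.** The real odd degrees are among $q$, $q\pm1$ and $(q+1)/2$, and $q$ is a $j$-th power. No possible $d$ is a prime power or is adjacent to a power of 2. For $j=1$, the numbers $2n-1$ are
$$311\cdot619,\qquad 5\cdot78753,\qquad 5\cdot55801,\qquad 7\cdot43\cdot137,$$
and none is a prime power. For the divisors $1<j\le18$ of $n$, the number $2n/j-1$ is never a $j$-th power.

Now let $T$ be any other group of Lie type over $\mathbb F_q$, of characteristic $p$. As $d$ is odd, $d\ge(q^2-1)/2$. Write $e_\ell$ for the order of $q$ modulo $\ell$. If $\ell\ne p$ divides $|T|$, then the cyclotomic polynomial $\Phi_{e_\ell}$ divides the order polynomial of $T$.

**The degree $196883$.** Here $q\le627$. Each of $e_{47},e_{59}$ is at most 2, since otherwise it is at least 23 and $T$ is too large. This excludes $q=47,59$ and gives $q^2\equiv1\pmod{47\cdot59}$. So $q=471$, which is not a prime power.

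**The degree $96255$.** Here $q\le438$. If $e_{23}\ge11$, then $T$ is $PSL_m(2)$ with $11\le m\le16$, or $PSL_{11}(3)$, or $PSp_{22}(3)$. Their nontrivial degrees up to $n$ are among $2^m-2$, $88572$, $88573$, $88574$, and none divides $n$.

Otherwise $q$ is one of $23,47,137,139,229,277,367$. The corresponding values of $e_{31}$ are $10,5,30,10,30,10,6$. In each case $T$ is too large.

**The degree $20619$.** Here $q\le203$. If $e_{79}\ge13$, then $T$ is too large. Otherwise $q$ is one of $23,79,103,157,181$, with $e_{29}=7,28,7,4,7$. Only $PSp_4(157)$ is not too large. Its only nontrivial degree up to $n$ is $12325$, which does not divide $n$.

**The degree $139503$.** If 7 or 13 divides $|\operatorname{Out}T|$, then $q\in\{2^7,2^{13},2^{14},3^7,5^7\}$. For these $e_{73}\ge9$, so $T$ is too large. This also applies to $PSL_2(q)$. Hence $d\in\{46501,139503\}$, and $7^2\cdot13\cdot73$ divides $d$.

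If $q\ge67$, then $T$ is $PSL_3(q)$, $PSU_3(q)$ or $PSp_4(q)$. Its nontrivial odd degrees up to $n$ are $q^2+q+1$, $q^2-q+1$ or $(q^2+1)/2$ respectively. The only solution is (d).

Let $q\le64$. If $e_{73}\ge9$, the bounds give $q\in\{2,3,4\}$. If $e_{73}\le8$, then $q\in\{8,9,27,64\}$. The Suzuki and Ree groups over these fields have order prime to 73.

By Lusztig's theory [Ca],
$$d=|H:C_H(s)|_{p'}\,\psi(1),$$
where $H$ is the dual group, $s\in H$ is semisimple, and $\psi$ is a unipotent character of $C_H(s)$. In particular, $d$ has the form $a^{-1}q^b\prod\Phi_i(q)^{a_i}$. Each prime divisor of $a$ is 2, 3, or a divisor of the order of the centre of the simply connected group. This excludes five values of $q$.

- For $q=4,64$, the factor containing 73 is $4161=3\cdot19\cdot73$, so $19\mid d$.
- For $q=27$, that factor is $730$, so $5\mid d$.
- For $q=8$, the factor containing 13 is $65$, so $5\mid d$.
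- For $q=9$, the primes 7 and 13 occur only in $\Phi_3(9)=91$, so they divide $d$ to the same power.

For $q=2,3$, the groups of order divisible by $7^2\cdot13\cdot73$ that are not too large are
$$PSL_m(2)\ (12\le m\le17),\quad PSU_{18}(2),\quad PSU_{12}(3),\quad PSp_{2m}(3)\ (7\le m\le11),$$
$$Sp_{18}(2),\quad\Omega_{18}^+(2),\quad E_6(2),\quad PSp_{12}(3),\quad\Omega_{13}(3),\quad F_4(3),\quad{}^3D_4(3).$$
In the first row, the nontrivial degrees up to $n$ are the Weil degrees $2^m-2$; $87381,87382$; $132860,132861$; and $(3^m\pm1)/2$ [TZ]. None equals $d$.

In the second row we show that $s=1$.

- For $Sp_{18}(2)$ and $\Omega_{18}^+(2)$, the order of $C_H(s)$ is divisible by $127\cdot257$. A proper such centralizer has a factor $Sp_{16}(2)$ or $\Omega_{16}^-(2)$. Its index is divisible by 19 or 17.
- For $E_6(2)$, that order is divisible by $17\cdot31$. A proper centralizer would be a split Levi subgroup of type $D_5$, whose centre over $\mathbb F_2$ is trivial.
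- For $PSp_{12}(3)$ and $\Omega_{13}(3)$, that order is divisible by $11\cdot61$. A proper centralizer has a factor of type $B_5$, $C_5$ or $D_6^\pm$. Its index is even or divisible by 5.
- For $F_4(3)$ and ${}^3D_4(3)$, a proper centralizer of odd index has type $B_4$ or $A_1(27)A_1(3)$. The $3'$-part of its index is $6643$. So $\psi(1)$ would be 7 or 21, and neither is a unipotent degree of these groups.

Thus the character is unipotent. Its degree is odd if $p=2$, and is not divisible by 9 if $p=3$. By the tables in [Ca], the nontrivial possibilities are as follows.

- In types $B_m$ and $C_m$, the degree is $q(q^m\pm1)(q^{m-1}\pm1)/(2(q\pm1))$. It is divisible by 17 or 257 when $(m,q)=(9,2)$, and by 11 or 61 when $(m,q)=(6,3)$.
- For $F_4(3)$ there are four such characters, all of degree divisible by 41.
- For ${}^3D_4(3)$ the degree is 219.

None of these equals $d$. $\square$
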